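\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The graph polynomial modulo $3$ and a short proof that planar graphs without cycles of lengths $4$ to $8$ are $3$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Alon--Tarsi condition for $3$-choosability, when taken modulo $3$, is compatible with
contracting subgraphs and identifying vertices. This leads to a short, self-contained proof of the theorem of
Dvo\v{r}\'ak and Postle that planar graphs with no cycles of lengths $4$ to $8$ are $3$-choosable,
in which planarity enters only through one application of Euler's formula.
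\end{abstract}

\section{Introduction}

Which planar graphs can be colored with three colors? The classical sufficient condition, due to
Gr\"otzsch~\cite{grotzsch}, is the absence of triangles, and many later conditions also take the form of
excluded cycle lengths.

The same question can be asked when each vertex $v$ has its own list $L(v)$ of allowed colors.
An \emph{$L$-coloring} picks a color from the list of each vertex so that the ends of every edge get different colors,
and a graph is \emph{$k$-choosable} if this is possible whenever all the lists have size $k$.
Gr\"otzsch's theorem fails in this setting~\cite{voigt95}, although planar graphs of girth at least five are
$3$-choosable~\cite{thomassen}.

One reason that list coloring is harder is the loss of the following reduction. To $3$-color a graph with a vertex $u$
of degree three, we may delete $u$, identify two of its non-adjacent neighbors, and color the resulting graph;
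then $u$ sees at most two colors. When the two neighbors have different lists, this argument is not available.
Dvo\v{r}\'ak and Postle~\cite{dp} invented correspondence coloring in order to recover reductions of this kind,
and used it to settle a problem of Borodin~\cite{survey} as follows.

\begin{theorem}[Dvo\v{r}\'ak and Postle~\cite{dp}]\label{thm-main}
If a simple planar graph has no cycle whose length is between $4$ and $8$, then it is $3$-choosable.
\end{theorem}

In this paper we recover the reduction in a different way, by a polynomial identity in characteristic three.
The resulting proof of Theorem~\ref{thm-main} uses no correspondences, no precolored face,
no separating cycles, and no case analysis of faces.

\subsection{The graph polynomial modulo $3$}

Our graphs are finite and have no loops. Unless they are said to be simple, they may have parallel edges,
and these are counted with multiplicity, in particular in the degrees. A \emph{triangle} is a cycle of length three.

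Let $R$ be the ring of polynomials over $\mathbb{F}_3$ with a variable $x_v$ for each vertex $v$ under consideration,
taken modulo the relations $x_v^3=0$. The monomials in which all exponents are at most two form a basis of $R$.

\begin{definition}
Let $G$ be a graph, with its edges directed arbitrarily.
\begin{itemize}
\item The \emph{graph polynomial} of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$. The directions affect only its sign.
\item The graph $G$ is \emph{good} if $P_G\neq 0$ in $R$. Equivalently, some monomial with all exponents at most two
has a coefficient in $P_G$ that is not divisible by $3$.
\end{itemize}
\end{definition}

For instance, a graph without edges is good, since its polynomial is $1$. The graph formed by two vertices
joined by two parallel edges is also good, since $(x_u-x_v)^2\neq 0$ in $R$.
The link to list coloring is a special case of the theorem of Alon and Tarsi~\cite{at}; we include the standard proof.

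\begin{lemma}[Alon and Tarsi~\cite{at}]\label{lemma-at}
Every good graph $G$ is $3$-choosable.
\end{lemma}
\begin{proof}
Let $L$ assign three integers to each vertex, and regard $P_G$ as a polynomial over the integers.
As long as some term is divisible by a cube $x_v^3$, replace this factor by
$x_v^3-\prod_{c\in L(v)}(x_v-c)$, which has degree at most two. This preserves the values on the grid $\prod_v L(v)$.
It only creates terms of total degree less than $|E(G)|$, so it does not affect the monomial which shows that $G$ is good.
We end with a non-zero polynomial of degree at most two in each variable, and such a polynomial cannot vanish on the whole grid.
A point of the grid at which $P_G$ is non-zero is an $L$-coloring.
\end{proof}

\subsection{Excluded cycle lengths and sparsity}

Steinberg conjectured that planar graphs with no cycles of lengths $4$ and $5$ are $3$-colorable. The list version of this
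statement was refuted by Voigt~\cite{voigt07}, and the conjecture itself by Cohen-Addad et al.~\cite{false}.
Excluding the lengths $4$ to $7$ is enough for $3$-colorability~\cite{bgrs}, and an argument of Borodin~\cite{bor49}
shows that excluding the lengths $4$ to $9$ is enough for $3$-choosability.
Theorem~\ref{thm-main} has been extended to larger classes of planar graphs by Liu and Li~\cite{liuli},
by Lu et al.~\cite{lrww}, and by Jin, Kang and Zhu~\cite{jkz}, in each case by means of correspondence coloring.

We deduce Theorem~\ref{thm-main} from a statement that does not mention planarity or excluded cycles.

\begin{definition}
Let $G$ be a graph, and let $t(G)$ be the largest number of pairwise edge-disjoint triangles in $G$.
\begin{itemize}
\item The \emph{potential} of $G$ is $\rho(G)=3|V(G)|-2|E(G)|+t(G)$. For $A\subseteq V(G)$, we write $\rho(A)$ for $\rho(G[A])$.
\item The graph $G$ is \emph{sparse} if $\rho(A)\ge 2$ for every non-empty $A\subseteq V(G)$.
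\end{itemize}
\end{definition}

\begin{theorem}\label{thm-sparse}
Every sparse graph is good.
\end{theorem}

The potentials of $K_1$, $K_2$, $K_3$ and $K_4$ are $3$, $4$, $4$ and $1$, so the constant $2$ cannot be replaced by $1$.
Theorem~\ref{thm-main} follows at once from Theorem~\ref{thm-sparse}, Lemma~\ref{lemma-at} and the next lemma.

\begin{lemma}\label{lemma-euler}
Every simple planar graph with no cycles of lengths $4$ to $8$ is sparse.
\end{lemma}
\begin{proof}
The assumptions pass to subgraphs, so it suffices to show that $\rho(G)\ge 3$ for every such graph $G$ with $n\ge 1$ vertices.
We use induction on $n$. The claim holds for $K_1$, $K_2$ and $K_3$. If $G$ is the union of two proper induced subgraphs
$G_1$ and $G_2$ sharing at most one vertex, then $\rho(G)\ge\rho(G_1)+\rho(G_2)-3\ge 3$.

Hence, we can assume that $G$ is $2$-connected and $n\ge 4$. Let $m=|E(G)|$ and $t=t(G)$. A plane drawing of $G$ has $m-n+2$ faces,
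each bounded by a cycle, and no triangle bounds two faces. As there are no $4$-cycles, distinct triangles are edge-disjoint.
Thus at most $t$ faces have length three, and all the others have length at least nine. Therefore
$2m\ge 9(m-n+2)-6t$, that is, $9n-7m+6t\ge 18$. Adding the inequality $m-3t\ge 0$ gives $3\rho(G)\ge 18$.
\end{proof}

Our argument yields more than Theorem~\ref{thm-main}: by definition, a good graph has Alon--Tarsi number at most $3$.
As far as we know, this bound is new for the graphs of Theorem~\ref{thm-main}.
To run their induction, Dvo\v{r}\'ak and Postle strengthen Theorem~\ref{thm-main} in another direction, to correspondence
assignments consistent on triangles, with a precolored face. We neither use nor reprove that strengthening.

\subsection{Related results and methods}

The induction in Section~\ref{sec-main} is modeled on the potential method of Kostochka and Yancey, specifically on their short
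proof~\cite{ky} that a $4$-critical graph with $n$ vertices has at least $(5n-2)/3$ edges. From there we take the plan of first
improving the bound on the potential of proper subsets, and then spending the gain on an identification
next to two adjacent vertices of degree three. Potentials involving a packing of short cycles
(with the opposite sign) were used by Liu and Postle~\cite{liupostle} and by Moore and Smith-Roberge~\cite{msr}.
Bradshaw, Choi, Kostochka and Xu~\cite{bckx} applied the potential method to $3$-choosability through correspondence coloring.

The reductions in Section~\ref{sec-red} are algebraic counterparts of elementary facts about group colorings
over $\mathbb{Z}_3$, a notion of Jaeger, Linial, Payan and Tarsi~\cite{jlpt}. In the dual setting of flows,
contraction was combined with the potential method by Dvo\v{r}\'ak and Mohar~\cite{dm}.
We also rely on the well-known fact that in characteristic $p$, linear substitutions preserve the ideal generated by the
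$p$-th powers of the variables. Arguments of this type appear in the study of nowhere-zero points of linear maps;
see Alon and Tarsi~\cite{at89} and Jafari~\cite{jafari}.
Our contribution is the use of this fact to make contraction and identification available for list coloring,
together with a choice of potential for which these two operations suffice.

\section{Reductions for good graphs}\label{sec-red}

For a non-empty set $A\subseteq V(G)$, let $G/A$ be the graph obtained by deleting the edges of $G[A]$ and identifying the
vertices of $A$ to a single new vertex. All parallel edges that arise are kept, and $G[A]$ is not required to be connected.

\begin{lemma}\label{lemma-contract}
Let $A$ be a non-empty set of vertices of a graph $G$. If both $G[A]$ and $G/A$ are good, then so is $G$.
\end{lemma}
\begin{proof}
Let $z$ be the new vertex of $G/A$, and let $X=\{x_v:v\in A\}$. In $R$, we have $(x_v+x_z)^3=x_v^3+x_z^3=0$.
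Hence, substituting $x_v+x_z$ for each $x_v\in X$ defines a ring homomorphism $\sigma:R\to R$, and it suffices to show that
$\sigma(P_G)\neq 0$.

Write $P_G=P_{G[A]}\,Q$, where $Q$ is the product over the edges not in $G[A]$. Each factor $x_u-x_v$ of $P_{G[A]}$ is fixed by $\sigma$.
Setting the variables of $X$ to zero in $\sigma(Q)$ gives $P_{G/A}$. Consequently,
$$\sigma(P_G)=P_{G[A]}\,(P_{G/A}+Q'),$$
where every monomial of $Q'$ contains a variable of $X$. Since $P_{G[A]}$ is homogeneous, the terms of $\sigma(P_G)$ whose total degree
in the variables of $X$ is exactly $|E(G[A])|$ sum to $P_{G[A]}\,P_{G/A}$. This product is non-zero in $R$, because its two factors
are non-zero and have no variable in common.
\end{proof}

We can now show that the usual reductions for $3$-coloring at a vertex of small degree remain valid.

\begin{lemma}\label{lemma-vertex}
Let $u$ be a vertex of a graph $G$. Then $G$ is good in each of the following cases:
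\begin{itemize}
\item[\textrm{(a)}] $\deg(u)\le 2$ and $G-u$ is good;
\item[\textrm{(b)}] $\deg(u)=3$, the neighbors $a$, $b$, $c$ of $u$ are distinct, $a$ is not adjacent to $b$,
and $(G-u)/\{a,b\}$ is good.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P=P_{G-u}$. Viewing $P_G$ as a polynomial in $x_u$, we need to show that the coefficient of $1$, $x_u$ or $x_u^2$ is non-zero in $R$.
In case (a), the coefficient of $x_u^{\deg(u)}$ is $\pm P\neq 0$.

In case (b), we have $P_G=\pm(x_u-x_a)(x_u-x_b)(x_u-x_c)P$. Up to sign, the coefficients of $x_u^2$ and $x_u$ are $s_1P$ and $s_2P$, where
$$s_1=x_a+x_b+x_c\qquad\text{and}\qquad s_2=x_ax_b+x_ax_c+x_bx_c.$$
Let $H$ be obtained from $G-u$ by adding two parallel edges between $a$ and $b$. Both $H[\{a,b\}]$ and
$H/\{a,b\}=(G-u)/\{a,b\}$ are good, so $H$ is good by Lemma~\ref{lemma-contract}. That is, $(x_a-x_b)^2P\neq 0$.
In characteristic three,
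$$(x_a-x_b)^2=x_a^2+x_ax_b+x_b^2=(x_a+x_b)s_1-s_2,$$
and thus $s_1P$ and $s_2P$ cannot both be zero.
\end{proof}

\section{The main result}\label{sec-main}

It remains to prove Theorem~\ref{thm-sparse}. We first record how the potential changes when a vertex is added or a set is contracted.

\begin{observation}\label{obs-pot}
Let $A$ be a non-empty set of vertices of a graph $G$.
\begin{itemize}
\item[\textrm{(a)}] If a vertex $w\notin A$ is joined to $A$ by $d$ edges, then
$$\rho(A\cup\{w\})\le\rho(A)+3-\tfrac{3}{2}d.$$
\item[\textrm{(b)}] If no triangle of $G$ has exactly two vertices in $A$, and $A\subseteq B\subseteq V(G)$, then
$$\rho(G[B]/A)\ge\rho(B)-\rho(A)+3.$$
\end{itemize}
\end{observation}
\begin{proof}
For (a), note that at most $d/2$ edge-disjoint triangles of $G[A\cup\{w\}]$ pass through $w$.
For (b), the contraction decreases the number of vertices by $|A|-1$ and the number of edges by $|E(G[A])|$.
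Each triangle of $G[B]$ either lies in $G[A]$ or remains a triangle after the contraction, so $t(G[B]/A)\ge t(G[B])-t(G[A])$.
\end{proof}

By a \emph{minimal counterexample} we mean a sparse graph that is not good and has as few vertices as possible.
Note that induced subgraphs of a sparse graph are sparse.

\begin{lemma}\label{lemma-basic}
Every minimal counterexample $G$ has the following properties:
\begin{itemize}
\item[\textrm{(a)}] all vertices have degree at least three,
\item[\textrm{(b)}] $\rho(A)\ge 4$ for every $A\subsetneq V(G)$ with $|A|\ge 2$, and
\item[\textrm{(c)}] $G$ is simple and no two of its triangles share an edge.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from minimality and Lemma~\ref{lemma-vertex}(a).

Suppose that (b) fails, and let $A$ be a largest set violating it, so that $\rho(A)\le 3$.
If some vertex $w\notin A$ is joined to $A$ by $d\ge 2$ edges, then $\rho(A\cup\{w\})\le 3$ by Observation~\ref{obs-pot}(a),
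and thus $A\cup\{w\}=V(G)$ by the choice of $A$. But then $d=\deg(w)\ge 3$, and the same observation gives $\rho(G)\le 3/2$,
although $G$ is sparse. So there is no such vertex $w$, and in particular no triangle has exactly two vertices in $A$.

Each induced subgraph of $G/A$ is either an induced subgraph of $G$, or of the form $G[B]/A$ with $B\supseteq A$.
In the second case, its potential is at least $\rho(B)\ge 2$ by Observation~\ref{obs-pot}(b). Hence $G/A$ is sparse.
Both $G[A]$ and $G/A$ have fewer vertices than $G$, so they are good. By Lemma~\ref{lemma-contract}, $G$ is good as well.
This contradiction proves (b).

The two ends of a pair of parallel edges would form a set of potential at most $2$. By (b), this set would be $V(G)$,
and (a) would give $\rho(G)\le 0$. Thus $G$ is simple. Two triangles sharing an edge would now span a set of four vertices of
potential at most $12-10+1=3$. By (b), this set would be $V(G)$, and (a) would give $G=K_4$, which is not sparse. This proves (c).
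\end{proof}

Only one more configuration has to be excluded.

\begin{lemma}\label{lemma-triangle}
In a minimal counterexample $G$, every triangle contains at most one vertex of degree three.
\end{lemma}
\begin{proof}
Suppose that $uvw$ is a triangle with $\deg(u)=\deg(v)=3$, and let $y$ be the third neighbor of $u$.
By Lemma~\ref{lemma-basic}(c), $y$ is not adjacent to $w$. Hence the set $A=\{w,y\}$ has potential $6$,
and no triangle contains both of its vertices. We claim that $G'=(G-\{u,v\})/A$ is sparse.

We only need to check the induced subgraphs $G[B]/A$ with $A\subseteq B\subseteq V(G)\setminus\{u,v\}$.
In $G[B\cup\{u\}]$, the vertex $u$ has degree two and lies in no triangle, so $\rho(B\cup\{u\})=\rho(B)-1$.
The set $B\cup\{u\}$ does not contain $v$, and thus Lemma~\ref{lemma-basic}(b) gives $\rho(B)\ge 5$.
By Observation~\ref{obs-pot}(b), we have $\rho(G[B]/A)\ge 5-6+3=2$, as claimed.

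By minimality, $G'$ is good. The graph $(G-u)/A$ arises from $G'$ by adding the vertex $v$, which now has degree two,
so it is good by Lemma~\ref{lemma-vertex}(a). But then $G$ is good by Lemma~\ref{lemma-vertex}(b), a contradiction.
\end{proof}

A count of the degrees finishes the argument.

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
If the theorem is false, then there is a minimal counterexample $G$. Fix a family of $t(G)$ edge-disjoint triangles in $G$,
and let each vertex of degree at least four give $1/2$ to every triangle of the family that contains it.
By Lemmas~\ref{lemma-basic}(a) and~\ref{lemma-triangle}, each of these triangles receives at least $1$.
A vertex of degree $d\ge 4$ lies in at most $d/2$ of them, so it gives at most $d/4\le d-3$, while a vertex of degree three gives nothing.
Therefore
$$t(G)\le\sum_{v\in V(G)}(\deg(v)-3)=2|E(G)|-3|V(G)|.$$
This says that $\rho(G)\le 0$, which is impossible because $G$ is sparse.
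\end{proof}

\end{document}
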